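\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sz}[1]{\|#1\|}
\newcommand{\Bez}{\mathfrak b}
\newcommand{\cP}{\mathcal P}

\title{On the number of homeomorphism types of fibres of a Pfaffian map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an explicit bound on the number of homeomorphism types in any family of sets defined by a first-order formula with Pfaffian functions. Neither the functions nor the quantifiers are restricted to a bounded domain. The bound is single exponential in the order of the Pfaffian chain and in the number of parameters. It is double exponential only in the number of remaining variables, and this is unavoidable. A similar bound holds for the size of triangulations.

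It follows that polynomials in $m$ variables with $r$ monomials define at most $2^{2^{O(m)}r^4}$ homeomorphism types. For fixed $m$ this matches the bound of Basu and Vorobjov for homotopy types. We also treat additive complexity, and show that the finiteness conjectured by Benedetti and Risler holds for every complexity measure that satisfies natural closure axioms and a B\'ezout inequality.
\end{abstract}

\maketitle

\section{Introduction}

Consider a family of sets $S_y\subset\R^m$, $y\in\R^n$, definable in an o-minimal structure over the reals. Hardt's triviality theorem has the following consequence.

\begin{theorem}[\cite{Hardt,Dries}]\label{the:hardt}
Up to homeomorphisms of $\R^m$, there are only finitely many sets $S_y$.
\end{theorem}

By applying this with the exponents of monomials as parameters, van den Dries \cite{Dries} and Coste \cite{Coste} proved two cases of a conjecture of Benedetti and Risler \cite{BR}. Polynomials with a bounded number of monomials, or of bounded additive complexity, define finitely many homeomorphism types. These proofs give no estimate.

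Basu and Vorobjov \cite{BV} obtained explicit estimates by counting \emph{homotopy} types instead. They treated quantifier-free semi-algebraic and Pfaffian families, and deduced the bound $2^{O(mr)^4}$ for $r$ monomials in $m$ variables. Barone and Basu \cite{BB} extended this to additive complexity with divisions, again for homotopy types.

In this paper we bound the number of \emph{homeomorphism} types, and we allow arbitrary quantifiers. The difficulty lies at infinity. A monomial with variable exponents is Pfaffian only inside an octant, whereas the homeomorphism type of a set depends on how it approaches the coordinate hyperplanes. The cell decompositions of Gabrielov and Vorobjov \cite{GV01} and of Binyamini and Vorobjov \cite{BiV} require functions that are analytic across the boundary of a bounded domain, so they do not apply. The recent bound on Betti numbers for one quantifier alternation \cite{MV} has the same restriction.

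For unrestricted Pfaffian functions, Wilkie \cite{Wilkie} proved o-minimality. Berarducci and Servi \cite{BS} showed that the number of components of a definable set has a recursive bound, and Fornasiero and Servi \cite{FS} showed the same for triangulations. These bounds are not explicit. The unrestricted exponential is treated in \cite{BCN} within sharp o-minimality \cite{BNZ}. That theory controls the dependence on degrees and leaves unspecified the dependence on the format, which in our problem contains the number of monomials. Our bounds are explicit in all parameters.

Several ideas below are borrowed. Enclosing a boundary in a nowhere dense limit of smoothly defined sets, instead of computing it, goes back to Wilkie \cite{Wilkie} and Speissegger \cite{Sp}. Hausdorff limits were used in complexity estimates in \cite{Gab,BB}. Counting chambers in a parameter space by means of fibred products is the method of \cite{BV}. Our contribution is a calculus of limits in which lowering the dimension by one costs only a constant factor, together with an encoding of the homeomorphism type by a single finite limit set.

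Two limitations should be stated. The exponents in our bounds are quadratic in the order of the chain and in the number of parameters, because of Khovanskii's theorem. Also, we obtain the single exponential bound conjectured in \cite{BV} for semi-algebraic families only for compact algebraic fibres of bounded dimension.

Section~\ref{sec:pfaffian} states the main theorem, and Section~\ref{sec:proof} proves it. Section~\ref{sec:BR} contains the applications to the conjecture of Benedetti and Risler. Section~\ref{sec:small} deals with fibres of small dimension.

\section{Pfaffian case}\label{sec:pfaffian}

Analytic functions $f_1,\dots,f_r$ on $\R^N$ form a \emph{Pfaffian chain} of order $r\ge0$ and degree $\alpha\ge1$ if each first partial derivative of $f_j$ is a polynomial of degree at most $\alpha$ in the coordinates and $f_1,\dots,f_j$. A polynomial of degree at most $\beta$, $\beta\ge1$, in the coordinates and the chain is a \emph{Pfaffian function} of degree $(\alpha,\beta)$.

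Fix $1\le m\le d$ and $n\ge1$. Let $\cP=\{P_1,\dots,P_s\}$ be a set of functions of $X_1,\dots,X_d,Y_1,\dots,Y_n$. A \emph{$\cP$-formula} is an expression
\[
\Phi=\mathsf Q_{m+1}X_{m+1}\cdots\mathsf Q_dX_d\ \phi .
\]
Here each $\mathsf Q_j$ is $\exists$ or $\forall$ and ranges over $\R$, and $\phi$ is a Boolean combination of conditions $P_i\ge0$, $P_i\le0$. We write $\Phi_y\subset\R^m$ for the set that $\Phi$ defines when $Y=y$.

\subsection{Main result}

Throughout the paper, the constants implied by $O(\cdot)$ are absolute.

\begin{theorem}\label{the:main}
Let $\cP$ consist of $s$ Pfaffian functions on $\R^{d+n}$ of degree $(\alpha,\beta)$, with a common chain of order $r$.
\begin{enumerate}
\item There is a set of at most
\[
\Bigl(2^{n^2r^2}\bigl(ns(\alpha+\beta)\bigr)^{n(r+1)}\Bigr)^{2^{O(d)}}
\]
points of $\R^n$ with the following property. For every $y\in\R^n$ there are a point $z$ of this set and a homeomorphism $h$ of $\R^m$ such that $h(\Phi_y)=\Phi_z$ for all $\cP$-formulas $\Phi$.
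\item For every $y\in\R^n$ there is a simplicial complex with at most
\[
\Bigl(2^{r^2}\bigl(s(\alpha+\beta)\bigr)^{r+1}\Bigr)^{2^{O(d)}}
\]
simplices, and a homeomorphism of $\R^m$ onto a union of its open simplices which carries every $\Phi_y$ onto a union of open simplices.
\end{enumerate}
\end{theorem}

\begin{remark}
Put $I=(-1,1)$, and let $\varphi:\R\to I$ be the homeomorphism $\varphi(u)=u/\sqrt{1+u^2}$. Substituting $\varphi$ in every coordinate reduces Pfaffian functions on the open cube $I^{d+n}$ to the case above. The order becomes $r+d+n$ and the degrees grow by a constant factor.
\end{remark}

\begin{example}\label{ex:DH}
The double exponential dependence on $d$ is necessary, even for $r=0$. Davenport and Heintz \cite{DH} constructed formulas of length $O(d)$, in $d$ variables and with polynomials of bounded degree, which define finite subsets of $\R$ with $2^{2^{\Omega(d)}}$ points. Adding the condition $X_1\le Y_1$ gives that many fibres of different cardinalities.
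\end{example}

\begin{corollary}
A set defined in $(\R,+,\cdot,<,\exp)$ by a formula of length $\ell$, with connectives $\neg,\wedge,\vee$ and arbitrary real constants, has a triangulation with at most $2^{2^{O(\ell)}}$ simplices.
\end{corollary}

\begin{proof}
Name each subterm by a new quantified variable and pass to prenex form. Then $d,r,s=O(\ell)$ and $\alpha,\beta\le2$, so Theorem~\ref{the:main}(2) applies.
\end{proof}

By Example~\ref{ex:DH}, this is optimal up to the implied constant.

\section{Proof of Theorem~\ref{the:main}}\label{sec:proof}

\subsection{Main ideas}

We work with Hausdorff limits of projections of compact zero sets. We measure such a limit by the number of copies of the original equations needed to describe it. Unions, intersections and projections are cheap in this measure, and we never need to describe a complement.

The key step is to enclose the points over which a projection fails to be a covering in a limit set of lower dimension, at the cost of a constant factor. With $O(d)$ nested applications of this step we obtain a regular cell decomposition of each fibre.

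We do not describe the individual cells by formulas, since that would cost too much. Instead we construct one finite limit set whose coordinates, through their ordering alone, determine the cells, their incidences, and the truth of every formula on them. Finally we count the possible orderings.

\subsection{Notation and known results}

Fix an o-minimal expansion of the real field. We freely use dimension theory, definable choice, $C^1$ cell decomposition and triangulation \cite{Dries}. Compact sets carry the Hausdorff topology, in which $\emptyset$ is an isolated point. A \emph{covering} means a proper local homeomorphism, possibly with empty fibres. The letter $C$ denotes absolute constants.

\begin{proposition}\label{prop:known}
\leavevmode
\begin{enumerate}
\item[(a)] \cite[Chapter 7]{Dries} If $X\subset\R^j$ is definable and $\dim X<j$, there is a direction such that every line in that direction meets $X$ in a finite set.
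\item[(b)] \cite{DriesLimit,LS} A Hausdorff limit of compact sets of dimension at most $e$ taken from one definable family is definable, and has dimension at most $e$.
\item[(c)] \cite{GVZ} Let $\Sigma\to K$ be a continuous definable surjection of compact sets, and let $\Sigma_i$ be the $(i+1)$-fold fibred product of $\Sigma$ over $K$. Then the Betti numbers satisfy ${\rm b}_l(K)\le\sum_{i=0}^l{\rm b}_{l-i}(\Sigma_i)$.
\item[(d)] \cite{Kh} A system of $N$ Pfaffian equations on $\R^N$ of degree $(\alpha,\beta)$, with a common chain of order $r$, has at most $2^{r(r-1)/2}\beta^N(N(\alpha+\beta))^r$ non-degenerate solutions.
\item[(e)] \cite{Wilkie} The Pfaffian functions on the spaces $\R^N$ generate an o-minimal structure.
\end{enumerate}
\end{proposition}

Fix a definable $C^\infty$ function $F:\R^p\times\R^k\to\R$, with $p\ge1$ and $k\ge2$. A \emph{$(\nu,L)$-function} is a real polynomial of degree at most $L$ in its variables and in the expressions
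\[
(\partial^\gamma F)(a_i),\qquad |\gamma|\le L,\quad 1\le i\le\nu,
\]
where each $a_i$ is a tuple of variables and real constants. Let $\Bez(\nu,L)$ be the supremum of the number of non-degenerate critical points of $(\nu,L)$-functions of at most $\nu k$ variables.

If $F$ is Pfaffian of order $r$ and degree $(\alpha,\beta)$, the gradient of a $(\nu,L)$-function has order at most $\nu r$ and degree $(\alpha,2L^2(\alpha+\beta))$. So Proposition~\ref{prop:known}(d) gives
\begin{equation}\label{eq:kh}
\Bez(\nu,L)\le 2^{\nu^2r^2}\bigl(2L^2(\alpha+\beta)\bigr)^{\nu k}\bigl(3\nu kL^2(\alpha+\beta)\bigr)^{\nu r}.
\end{equation}

\begin{definition}
A \emph{template of size $L$} is an $(L,L)$-function $G(\lambda,z)$, with at most $pL$ \emph{parameters} $\lambda$ and at most $kL$ \emph{unknowns} $z$, such that the projection of $\{G=0\}$ to the $\lambda$-space is proper. Some $j$ of the unknowns are designated as coordinates, and $G[\lambda]\subset\R^j$ denotes the projection of $\{z\mid G(\lambda,z)=0\}$ to these coordinates.

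Fix a finite set $T$. A \emph{family} $X$ in $\R^j$ is a collection of compact sets $X_t\subset\R^j$, $t\in T$. Its \emph{size} $\sz X$ is the least integer $L\ge1$ for which there is one template $G$ of size $L$ such that every $X_t$ lies in the closure of $\{G[\lambda]\}_\lambda$.
\end{definition}

All our families have finite size, so their members are definable by Proposition~\ref{prop:known}(b). Operations on families and statements about them are understood for each $t$ separately. Linear maps are always chosen independently of $t$. No bound will depend on $T$.

The following lemma is a form of Milnor's construction \cite{Milnor}.

\begin{lemma}\label{lem:thick}
Let $G_i$ be finitely many smooth functions on $\R^N$ with compact zero sets, and let $V_i$ be open sets containing these zero sets. There are $c\in\R^N$ and numbers $a_i,R_i$ such that $g_i=|z-c|^2+a_i^2G_i^2$ is a Morse function, $R_i^2$ is a regular value of $g_i$, and
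\[
\{G_i=0\}\subset\{g_i<R_i^2\},\qquad \{g_i\le R_i^2\}\subset V_i .
\]
If the Morse property is not required, one can take $c=0$.
\end{lemma}

\begin{proof}
Choose $R>1$ such that $|z|<R-1$ on all the zero sets. For large $a_i$ the compact set $\{|z|^2+a_i^2G_i^2\le(R+2)^2\}$ lies in $V_i$. Both inclusions then hold whenever $|c|\le1$ and $R\le R_i\le R+1$. Choose first $c$, and then $R_i$, by Sard's theorem.
\end{proof}

\subsection{Operations on limit sets}

\begin{lemma}\label{lem:ops}
\leavevmode
\begin{enumerate}
\item[(a)] The product of families $X^1,\dots,X^l$ has size at most $C\sum\sz{X^i}$. So does their union, if they lie in the same space.
\item[(b)] The image of $X$ under an affine map $\R^j\to\R^{j'}$, $j'\le2j$, has size at most $C\sz X$.
\item[(c)] If $h$ is a polynomial of degree at most $2$, then $X\cap\{h\le0\}$ and $\cl(X\cap\{h<0\})$ have size at most $C\sz X$.
\end{enumerate}
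\end{lemma}

\begin{proof}
The operations in (a) and (b) are continuous in the Hausdorff topology, so it suffices to realize them on templates. Take templates $G_i(\lambda^i,z^i)$ with disjoint sets of variables, and with coordinates $x^i$. For the product use $\sum G_i^2$. For the union use new coordinates $x$ and
\[
\prod_i\Bigl(G_i^2+|x-x^i|^2+\sum_{i'\ne i}|z^{i'}|^2\Bigr).
\]
For an affine map $\rho$ use $G^2+|x'-\rho(x)|^2$, with new coordinates $x'$.

For (c) use $G^2+(h(x)+w^2-c)^2$, with a new unknown $w$ and a new parameter $c$. Its sets are $G[\lambda]\cap\{h\le c\}$. Suppose that $G[\lambda_i]\to X_t$. There are $\varepsilon_i\to0$ such that every point of either set has a point of the other within distance $\varepsilon_i$, at which the value of $h$ differs by less than $\varepsilon_i$. Consequently
\begin{align*}
G[\lambda_i]\cap\{h\le\varepsilon_i\}&\to X_t\cap\{h\le0\},\\
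G[\lambda_i]\cap\{h\le-\varepsilon_i\}&\to\cl(X_t\cap\{h<0\}).\qedhere
\end{align*}
\end{proof}

For an affine subspace $E$, taking $h=\pm\operatorname{dist}(\cdot,E)^2$ gives $X\cap E$ and $\cl(X\setminus E)$. Hence intersections, and fibred products over linear maps, have size at most $C$ times the sum of the sizes. A fixed point or segment of $\R$ has size $O(1)$.

Call a map \emph{open at a point} if it sends each neighbourhood of that point to a neighbourhood of its image.

\begin{lemma}\label{lem:open}
Let $X$ be a family in $\R^e\times\R^f$, $e\ge1$. There is a family $D$ in $\R^e$, with $\dim D<e$ and $\sz D\le C\sz X$, such that the projection $X\to\R^e$ is open at every point not lying over $D$.
\end{lemma}

\begin{proof}
Let $G(\lambda,z)$ be a template for $X$. Write $z=(y,x,u)$, where $(y,x)\in\R^e\times\R^f$ are the coordinates, and put $g=|z|^2+a^2G^2$. Consider the equations
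\begin{equation}\label{eq:polar}
g=R^2,\qquad \nabla_ug=0,\qquad |\nabla_xg|^2+w^2=\theta^2|\nabla_yg|^2 .
\end{equation}
Their sum of squares is a template $G'$ of size at most $C\sz X$, with parameters $(\lambda,a,R,\theta)$, unknowns $(z,w)$ and coordinates $y$.

Fix $t$. By Lemma~\ref{lem:thick} there are $(\lambda_i,a_i,R_i)$ such that $R_i^2$ is a regular value of the corresponding function $g_i$, and the projections $Y_i$ of $\{g_i\le R_i^2\}$ to $\R^e\times\R^f$ converge to $X_t$. All the $Y_i$ lie in one cube $[-M,M]^{e+f}$. For $\theta>0$ put $D_{i,\theta}=G'[\lambda_i,a_i,R_i,\theta]$.

\smallskip
\emph{Claim 1. The volume of $D_{i,\theta}$ tends to $0$ with $\theta$, uniformly in $i$.}

Choose a solution $(y,x(y),u(y),w(y))$ of \eqref{eq:polar} over each $y\in D_{i,\theta}$, definably in $y$ and in all the parameters. Almost every point of $D_{i,\theta}$ is an interior point near which this choice is $C^1$. Differentiating $g=R^2$ there gives
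\[
\nabla_yg+(\partial x/\partial y)^{\mathsf T}\nabla_xg=0 .
\]
Since $\nabla g\ne0$, the equations \eqref{eq:polar} force $\nabla_yg\ne0$. Therefore
\[
\sum_{b,l}|\partial x_l/\partial y_b|\ge1/\theta .
\]
On each line parallel to a coordinate axis, $x_l$ has at most $\kappa$ intervals of continuity and monotonicity, where $\kappa$ does not depend on the line or the parameters. So the integral of each $|\partial x_l/\partial y_b|$ over $D_{i,\theta}$ is at most $\kappa(2M)^e$. Hence the volume is at most $\theta ef\kappa(2M)^e$.

\smallskip
\emph{Claim 2. If $X_t\to\R^e$ is not open at $(y_0,x_0)$, then for each $\theta>0$ we have $\operatorname{dist}(y_0,D_{i,\theta})\to0$ as $i\to\infty$.}

There are $\delta\in(0,1/2]$ and points $y'$ arbitrarily close to $y_0$ such that $X_t$ misses the compact set $\{y'\}\times\{|x-x_0|\le\delta\}$. Fix such a $y'$ with $|y'-y_0|<\theta\delta^2$. Let $z_i=(y_i,x_i,u_i)$ minimize
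\[
\psi=|y-y'|+\theta|x-x_0|^2
\]
on $\{g_i\le R_i^2\}$. As $Y_i\to X_t$, we have $\limsup\psi(z_i)\le|y_0-y'|$. For large $i$ it follows that $|x_i-x_0|<\delta$, and hence that $y_i\ne y'$.

Thus $\psi$ is smooth at $z_i$, with $|\nabla_y\psi|=1$, $|\nabla_x\psi|\le\theta$ and $\nabla_u\psi=0$. So $g_i(z_i)=R_i^2$, and $\nabla g_i(z_i)$ is proportional to $\nabla\psi(z_i)$. This shows that $y_i\in D_{i,\theta}$. Since $\limsup|y_i-y_0|\le2|y'-y_0|$, and $y'$ can be arbitrarily close to $y_0$, the claim follows.

\smallskip
For each integer $l\ge1$ let $D^l$ be a subsequential limit of $D_{i,1/l}$ as $i\to\infty$. Let $D_t$ be a subsequential limit of the $D^l$. By Claim 2, $D_t$ contains all the points $y_0$ in question.

By Claim 1, $D_t$ is a limit of sets $D_{i,\theta}$ whose volumes tend to zero. The radii of the balls contained in these sets then tend to zero, so $D_t$ is also the limit of their boundaries. These boundaries belong to a definable family and have dimension less than $e$. Proposition~\ref{prop:known}(b) gives $\dim D_t<e$.
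\end{proof}

\begin{lemma}\label{lem:cover}
Let $e\ge1$.
\begin{enumerate}
\item[(a)] Let $X$ be a family in $\R^e\times\R^f$ with $\dim X\le e$. There is a family $D$ in $\R^e$, with $\dim D<e$ and $\sz D\le C\sz X$, such that $X$ is a covering over $\R^e\setminus D$.
\item[(b)] Let $B\subset\R^j$ and $H\subset B\times\R^f$ be families of dimension at most $e$, where $e\le j$. There is a family $B^-\subset B$, with $\dim B^-<e$ and $\sz{B^-}\le C(\sz B+\sz H)$, such that $B\setminus B^-$ is a topological $e$-manifold (possibly empty) and $H$ is a covering over it.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Delta$ be the diagonal of $X\times_{\R^e}X$, and let $O$ be its complement. Let $D'$ be the projection of $\Delta\cap\cl O$ to $\R^e$. Then $\sz{D'}\le C\sz X$, and $X\to\R^e$ is locally injective over $\R^e\setminus D'$.

Let $E$ be the closure of the set of points of $\R^e$ over which $X$ has an infinite fibre. Then $\dim E<e$. The part of $O$ over the open set $\R^e\setminus E$ has dimension at most $e$, so its frontier has dimension less than $e$. The projection of this frontier contains $D'\setminus E$. Hence $\dim D'<e$.

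Let $D$ be the union of $D'$ and the family from Lemma~\ref{lem:open}. Over its complement the projection is proper, open and locally injective, and so it is a covering.

(b) Apply Proposition~\ref{prop:known}(a) repeatedly to $\bigcup_tB_t$. This gives a linear surjection $\rho:\R^j\to\R^e$ with finite fibres on every $B_t$. By (a), both $B$ and $H$ are coverings of $\R^e$ outside a family $D$ of dimension less than $e$. Take $B^-=B\cap\rho^{-1}(D)$.
\end{proof}

When no $H$ is mentioned, $B^-$ refers to (b) with $H=B$.

\subsection{Filtrations and their projections}

A \emph{filtration} of $\R^j$ is a sequence of families $B_0\subset\dots\subset B_{j-1}$ in $\R^j$ with $\dim B_e\le e$. We put $B_{-1}=\emptyset$ and $B_j=\R^j$. Its \emph{strata} are the connected components of the sets $B_e\setminus B_{e-1}$. We say that it has \emph{size at most $L$} if $\sz{B_e}\le K^{j-1-e}L$ for $0\le e<j$. Here $K\ge2$ is an absolute constant, chosen in the next proof.

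\begin{lemma}\label{lem:project}
Let $(B_i)$ be a filtration of $\R^{j+1}$ of size at most $L$, $j\ge1$, and let $\pi:\R^{j+1}\to\R^j$ forget the last coordinate. There is a filtration $(B'_e)$ of $\R^j$, of size at most $K^2L$, with the following properties.
\begin{enumerate}
\item[(i)] The image under $\pi$ of a union of strata is a union of strata.
\item[(ii)] Suppose that $\pi$ has finite fibres on $B_j$. Then, over each stratum of $(B'_e)$, the set $B_j$ is a covering, and each $B_i$ with $i\le j$ is open and closed in it.
\end{enumerate}
\end{lemma}

\begin{proof}
We descend on $e=j,\dots,1$, maintaining $\pi(B_e)\subset B'_e$. At step $e$ we construct $B'_{e-1}$ and a family $H\subset B_j$. They will be such that $U=B'_e\setminus B'_{e-1}$ is an $e$-manifold and, for all $i\le j$:
\begin{enumerate}
\item[(A)] $B_i\cap H$ is a covering over $U$;
\item[(B)] $(B_i\setminus H)\cap(U\times\R)$ is open in $U\times\R$.
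\end{enumerate}
For $i<e$ both conditions will be vacuous, because $\pi(B_{e-1})\subset B'_{e-1}$.

For $e=j$ take $H=B_j$ and $B'_{j-1}=D\cup\pi(B_{j-1})$, where $D$ is given by Lemma~\ref{lem:cover}(a) for $B_j$.

For $e<j$ we treat all the $B_i$ at once, so that $B'_e$ is used only a bounded number of times. Put
\[
S=\bigcup_{i=e}^jB_i\times\{i\},\qquad Y=S\cap(B'_e\times\R^2).
\]
Then $\dim Y\le e+1$. Lemma~\ref{lem:cover}(b) gives $Y^-$, of dimension at most $e$, such that $Y\setminus Y^-$ is an $(e+1)$-manifold. Let $H$ be the image of $Y^-$ in $\R^{j+1}$. Apply Lemma~\ref{lem:cover}(b) again, to $B'_e$ and to $S\cap(H\times\R)$, and put
\[
B'_{e-1}=(B'_e)^-\cup\pi(B_{e-1}).
\]
Now $U$ is an $e$-manifold and (A) holds. The set in (B) is homeomorphic to an open subset of $Y\setminus Y^-$. So it is an $(e+1)$-manifold inside the $(e+1)$-manifold $U\times\R$, and (B) follows from invariance of domain.

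We turn to the sizes. For a constant $C$ independent of $K$ we have $\sz{B'_{j-1}}\le2CKL$, and for $e<j$
\[
\sz{B'_{e-1}}\le C\Bigl(\sz{B'_e}+\sum_{i=e-1}^j\sz{B_i}\Bigr)\le C\bigl(\sz{B'_e}+2K^{j+1-e}L\bigr).
\]
If $K\ge3C$, induction gives $\sz{B'_e}\le K^{j+1-e}L$, as required.

It remains to check (i) and (ii). Over the finite set $B'_0$ they are trivial. For $e\ge1$, every point of $U$ has a connected neighbourhood $V$ over which $H$ is a finite union of disjoint graphs of continuous functions. These graphs, and the bands into which they cut $V\times\R$, are connected. By (A) and (B), each of them is contained in or disjoint from each closed set $B_i$, and so lies in one stratum. Each of them projects onto $V$. Hence the projection of a union of strata contains $V$ or misses it, which proves (i).

If $\pi$ has finite fibres on $B_j$, then (B) forces $B_j=H$ over $U$. So (ii) follows from (A).
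\end{proof}

\subsection{A regular cell decomposition}\label{sub:cells}

Start with a filtration $(B^m_e)$ of $\R^m$ of size at most $L$. By Proposition~\ref{prop:known}(a), applied to the union over $t$, we can choose the last axis so that the projection has finite fibres on $B^m_{m-1}$. Apply Lemma~\ref{lem:project}, and repeat the procedure in $\R^{m-1}$.

We obtain new linear coordinates, and filtrations $(B^j_e)$ of $\R^j$ for $1\le j\le m$, all of size $2^{O(m)}L$. The conclusion of Lemma~\ref{lem:project}(ii) holds for each projection $\R^j\to\R^{j-1}$; for $j=1$ it is trivial. We use the new coordinates in this subsection.

Choose $M$ so large that $B^j_{j-1}\subset(-M,M)^j$ for all $j$ and $t$. Put
\[
Q^j=[-M,M]^j,\qquad H^j=B^j_{j-1}\cup\bigl(Q^{j-1}\times\{-M,M\}\bigr).
\]

\begin{lemma}\label{lem:cells}
For each $t$ there are partitions of the cubes $Q^j$ into finitely many cells, with the following properties.
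\begin{enumerate}
\item Over each cell $\sigma$ of $Q^{j-1}$, the set $H^j$ consists of the graphs of continuous functions $-M=\xi_0<\dots<\xi_l=M$. The cells over $\sigma$ are these graphs and the bands between consecutive ones.
\item Each cell of $Q^j$ lies in a stratum of $(B^j_e)$.
\item For each cell $\sigma$, the closure $\cl\sigma$ is a union of cells, and $(\cl\sigma,\sigma)$ is homeomorphic to the pair formed by a closed ball and its interior.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$, starting from the point $Q^0$. A cell $\sigma$ of $Q^{j-1}$ is connected and lies in a stratum. So Lemma~\ref{lem:project}(ii) gives (1) and (2).

By (3) for $\sigma$, each $u\in\cl\sigma$ has arbitrarily small neighbourhoods that meet $\sigma$ in connected sets. The set of limit values of $\xi_i$ at $u$ is therefore connected. It lies in the finite fibre of $H^j$ over $u$, so it is a point. Thus $\xi_i$ extends continuously to $\cl\sigma$. Over any cell $\tau\subset\cl\sigma$ the extension is a continuous section of $H^j$, hence one of the graphs over $\tau$. It follows that the closures of the cells over $\sigma$ are unions of cells, and that graphs satisfy (3).

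Now consider the band between $\xi_i$ and $\xi_{i+1}$. Identify $\cl\sigma$ with a closed unit ball. The set $Z=\{\xi_i=\xi_{i+1}\}$ is a closed subset of the boundary sphere. The function
\[
h(u)=\min\bigl(\{1\}\cup\{1-\langle u,z\rangle\mid z\in Z\}\bigr)
\]
is continuous, concave and non-negative on the ball, and vanishes exactly on $Z$. Both the closed band and the convex body $\{(u,x)\mid u\in\cl\sigma,\ 0\le x\le h(u)\}$ arise from $\cl\sigma\times[0,1]$ by collapsing each segment over $Z$ to a point. The resulting homeomorphism takes the band to the interior of the convex body. This proves (3).
\end{proof}

Thus the cells form a regular CW complex. If it has $N$ cells, its barycentric subdivision is a triangulation with at most $(N+1)^{m+1}$ simplices. Moreover, a bijection between the cells of two such complexes that preserves the relation $\tau\subset\cl\sigma$ in both directions is induced by a homeomorphism. One constructs it skeleton by skeleton, extending radially from boundary spheres.

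Number the cells over each cell from bottom to top. Each cell of $Q^m$ then has an \emph{address} in $\mathbb N^m$. We next construct finite sets which record the addresses and the incidences.

Let $W^0$ be a point. Given $W^{j-1}$, let $R^j$ be the set of last coordinates of all points of $H^j$ over $W^{j-1}$. Put
\[
V^j=\{(a+b)/2\mid a,b\in R^j\},\qquad W^j=W^{j-1}\times V^j .
\]
Then $W^j$ is finite and meets every cell of $Q^j$.

For $0<\eta<1$ we define larger finite sets in the same way. Let $\widetilde W^0$ be a point, let $\widetilde R^j$ be the set of last coordinates of all points of $H^j$ over $\widetilde W^{j-1}$, and put
\[
\widetilde W^j=\widetilde W^{j-1}\times\bigl(V^j\cup\{(1-\eta)a+\eta b\mid a,b\in\widetilde R^j\}\bigr).
\]
By Lemma~\ref{lem:ops}, all these families have size $2^{O(m)}L$.

\begin{lemma}\label{lem:near}
There are $\delta,\eta>0$ such that, for every $t$, the set
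\[
N=\{(u,v)\in W^m\times\widetilde W^m\mid |u-v|\le\delta\}
\]
has the following property. Cells $\tau,\sigma$ of $Q^m$ satisfy $\tau\subset\cl\sigma$ if and only if $N$ meets $\tau\times\sigma$.
\end{lemma}

\begin{proof}
Take $\delta$ smaller than every positive distance between a point of $W^m$ and a cell, for all $t$. Then the ``if'' part follows from Lemma~\ref{lem:cells}(3).

For the converse it suffices to show, by induction on $j$, that
\[
\operatorname{dist}(u,\sigma\cap\widetilde W^j)\to0\quad\text{as }\eta\to0
\]
whenever $\sigma$ is a cell of $Q^j$ and $u\in W^j\cap\cl\sigma$. Write $u=(u',x)$. By induction there are points $v'\in\widetilde W^{j-1}$ in the projection of $\sigma$ that tend to $u'$.

If $\sigma$ is the graph of $\xi$, take the point $(v',\xi(v'))$. If $\sigma$ is the band between $\xi$ and $\xi'$, and $x$ lies strictly between $\xi(u')$ and $\xi'(u')$, take $(v',x)$. If instead $x=\xi(u')$, take $\bigl(v',(1-\eta)\xi(v')+\eta\xi'(v')\bigr)$. The case $x=\xi'(u')$ is symmetric.
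\end{proof}

\subsection{Counting order types}

Two finite subsets of $\R^j$ have the same \emph{order type} if some increasing bijection of $\R$, applied to all coordinates, carries one onto the other.

\begin{lemma}\label{lem:count}
Let $Z$ be a family of non-empty finite sets in $\R^j$, with $\sz Z\le L$ and $j^2\le L$. Then $\#Z_t\le\Bez(CL,CL)$ for each $t$, and the sets $Z_t$ have at most $CpL\,\Bez(CpL^2,CL)$ order types.
\end{lemma}

\begin{proof}
Let $G$ be a template for $Z$, with coordinates $z_1,\dots,z_j$. Choose $\delta>0$ such that, for each $t$, distinct numbers occurring as coordinates of points of $Z_t$ differ by more than $4\delta$. Choose $\lambda_t$ with $G[\lambda_t]$ at Hausdorff distance less than $\delta$ from $Z_t$.

Apply Lemma~\ref{lem:thick} to the functions $G(\lambda_t,\cdot)$ and the preimages of the open $\delta$-neighbourhoods of the $Z_t$. We obtain $c$ and points $\mu_t=(\lambda_t,a_t,R_t)$ in $\R^P$, where $2\le P\le pL+2$. For $\mu=(\lambda,a,R)$ put
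\[
g=|z-c|^2+a^2G(\lambda,z)^2,\qquad {\rm Cr}(\mu)=\{z\mid\nabla_z g=0,\ g\le R^2\}.
\]

Each $z\in{\rm Cr}(\mu_t)$ lies over the open $\delta$-ball around a unique $\zeta\in Z_t$. Every $\zeta$ arises in this way. Indeed, the part of $\{g\le R_t^2\}$ over its ball is compact and relatively open, and the minimum of $g$ there is less than $R_t^2$. This proves the bound on $\#Z_t$.

If $z,z'$ correspond to $\zeta,\zeta'$, then for all $b,l\le j$ we have $z_b+2\delta\ne z'_l$ and
\begin{equation}\label{eq:order}
\zeta_b<\zeta'_l\iff z_b+2\delta<z'_l .
\end{equation}

Let $\Delta\subset\R^P$ be the set of $\mu$ for which the following system has a solution $(z,z',v,w,w')$:
\begin{gather*}
\nabla g(z)=\nabla g(z')=0,\qquad g(z)+w^2=g(z')+w'^2=R^2,\qquad |v|^2=1,\\
w\cdot|\operatorname{Hess}g(z)\,v|^2\cdot\prod_{b,l\le j}(z_b+2\delta-z'_l)=0 .
\end{gather*}
The solution set is proper over $\R^P$, so $\Delta$ is closed. It contains no $\mu_t$.

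Outside $\Delta$, all points of ${\rm Cr}(\mu)$ are non-degenerate and satisfy $g<R^2$. So these sets form a covering, along which the inequalities $z_b+2\delta<z'_l$ keep their truth values. By \eqref{eq:order}, the sets $Z_t$ and $Z_{t'}$ have the same order type whenever $\mu_t$ and $\mu_{t'}$ lie in the same component of $\R^P\setminus\Delta$.

Take a closed ball $B$ with all $\mu_t$ in its interior, and put $\Delta'=(\Delta\cap B)\cup\partial B$. The number of order types is at most the number of bounded components of $\R^P\setminus\Delta'$. By Alexander duality, this equals ${\rm b}_{P-1}(\Delta')$.

As in Lemma~\ref{lem:ops}, the set $\Delta'$ is the projection of the compact zero set $\Sigma$ of a $(CL,CL)$-function of $\mu$ and at most $CkL$ further variables. For $i<P$, the fibred product $\Sigma_i$ is then the compact zero set of a $(CpL^2,CL)$-function of at most $CpkL^2$ variables.

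Being compact and definable, $\Sigma_i$ is a retract of an open neighbourhood. By Lemma~\ref{lem:thick} it is a retract of a compact sublevel set of a Morse function of the same kind. So the sum of its Betti numbers is at most $\Bez(CpL^2,CL)$. Proposition~\ref{prop:known}(c) completes the proof.
\end{proof}

\subsection{The general bound}

Let $1\le m\le d$, and let $A$ be a family in $\R^{d+1}$ of the form
\[
A_t=\bigcup_{i=1}^sA_{t,i}\times\{i\},\qquad \emptyset\ne A_{t,i}\subset[-1,1]^d .
\]
Consider formulas $\Phi=\mathsf Q_{m+1}X_{m+1}\cdots\mathsf Q_dX_d\,\phi$, in which all variables range over $I=(-1,1)$ and $\phi$ is a Boolean combination of the conditions $X\in A_{t,i}$. Write $\Phi_t\subset I^m$ for the set so defined.

\begin{theorem}\label{the:general}
There is $L\le2^{O(d)}\sz A^2$ for which the following hold.
\begin{enumerate}
\item For each $t$, some parallelepiped containing $I^m$ has a regular CW decomposition with at most $\Bez(L,L)$ cells, in which $I^m$ and all the $\Phi_t$ are unions of cells.
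\item The set $T$ splits into at most $pL\,\Bez(pL,L)$ classes. For $t,t'$ in one class, there is a homeomorphism of $I^m$ carrying $\Phi_t$ onto $\Phi_{t'}$ for all $\Phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Enlarge $A$ by the slice $\partial([-1,1]^d)\times\{0\}$, which has size $O(d^2)$. Filter $\R^{d+1}$ by $B_d=A$ and $B_e=\emptyset$ for $e<d$. Every slice of $A$ is a union of strata.

Repeated use of Lemma~\ref{lem:project}, in the original coordinates, gives filtrations $\mathcal F^d,\dots,\mathcal F^m$ of $\R^d,\dots,\R^m$, of size $2^{O(d)}\sz A$. The sets $A_{t,i}$ and the boundary of the cube are unions of strata of $\mathcal F^d$. So is $I^d$, because strata are connected. By Lemma~\ref{lem:project}(i), every set in $I^j$ defined by a formula $\mathsf Q_{j+1}X_{j+1}\cdots\mathsf Q_dX_d\,\phi$ is a union of strata of $\mathcal F^j$.

Apply Section~\ref{sub:cells} to $\mathcal F^m$. Let $\rho$ be the linear map from the new coordinates to the original ones, and take $M$ so large that $\rho(Q^m)\supset I^m$. Then $I^m$ and all the $\Phi_t$ are unions of images of cells. There are at most $\#W^m$ cells, so Lemma~\ref{lem:count} proves (1).

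To record which cells lie in $\Phi_t$, we lift the sample points. Put $U^m=\rho(W^m)$. Suppose that a family $U^j$ of finite sets has been constructed, $m\le j<d$, and write $\mathcal F^{j+1}=(B_i)$. The family
\[
Y=\Bigl(\bigcup_{i=0}^jB_i\times\{i\}\Bigr)\cap(U^j\times\R^2)
\]
has dimension at most $1$. Lemma~\ref{lem:cover}(b) gives a finite $Y^-$ such that $Y\setminus Y^-$ is a $1$-manifold. Let $E$ consist of $\pm1$ and the $(j+1)$-st coordinates of the points of $Y^-$. Put
\[
U^{j+1}=U^j\times\{(a+b)/2\mid a,b\in E\}.
\]
For $u\in U^j$, each interval of $\{u\}\times(\R\setminus E)$ lies in one stratum. Hence every stratum that meets $\{u\}\times I$ meets it in a point of $U^{j+1}$. So, at points of $U^m\cap I^m$, every formula can be evaluated with its quantifiers restricted to these finite samples.

Let $Z$ be the product of the following families of non-empty finite sets:
\begin{itemize}
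\item $H^j\cap\widetilde W^j$ for $1\le j\le m$, and the set $N$ from Lemma~\ref{lem:near};
\item the graph of $\rho$ over $W^m$;
\item $\{-1,1\}$, and the projection $\{0,\dots,s\}$ of $A$ to the last axis;
\item $\bigl(A\cap(U^d\times\R)\bigr)\cup\bigl(U^d\times\{0\}\bigr)$.
\end{itemize}
Then $Z$ has size $2^{O(d)}\sz A$ and lies in a space of dimension $O(d^2)$.

Suppose that an increasing bijection $\theta$ carries $Z_t$ onto $Z_{t'}$. It then carries each factor onto the corresponding one. The set $H^j\cap\widetilde W^j$ consists of all points of $H^j$ over $\widetilde W^{j-1}$, so $\theta$ preserves the address of the cell containing any point that occurs in $N$. Since $W^m$ meets every cell, the two complexes have the same addresses. By Lemma~\ref{lem:near} they have the same incidences. So there is a homeomorphism of $Q^m$ matching the cells with equal addresses.

Further, $\theta$ fixes $\pm1$ and $0,\dots,s$, and it commutes with $\rho$ on $W^m$. It matches the sets $U^d$, and preserves membership of their points in each slice $A_{t,i}$, $i\ge1$. Therefore, for $w\in W^m$ and every $\Phi$,
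\[
\rho(w)\in\Phi_t\iff\rho(\theta w)\in\Phi_{t'} .
\]
So, in the original coordinates, our homeomorphism carries every $\Phi_t$ onto $\Phi_{t'}$. Taking $\phi$ to be a tautology shows that it preserves $I^m$. Now (2) follows from Lemma~\ref{lem:count}.
\end{proof}

For a list $f=(f_1,\dots,f_s)$ of continuous functions on $\R^d$, put
\[
\Gamma(f)=\cl\bigl\{(\varphi(u_1),\dots,\varphi(u_d),\varphi(f_i(u)),i)\bigm| u\in\R^d,\ 1\le i\le s\bigr\}.
\]

\begin{corollary}\label{cor:functions}
Suppose that $F$ is itself a template, with $p$ parameters and $k$ unknowns. Consider any collection of lists $f$ of length $s$ such that each $\Gamma(f)$ is a limit of sets $F[\lambda]$. Identify $\R$ with $I$ by means of $\varphi$. Then both conclusions of Theorem~\ref{the:general} hold for this collection, with $L=2^{O(d)}$, for formulas with atoms $f_i\ge0$ and $f_i\le0$.
\end{corollary}

\begin{proof}
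The existence of a homeomorphism as in Theorem~\ref{the:general}(2) is an equivalence relation. So it suffices to treat finite subcollections $T$.

Write $(x,v,i)$ for points of $\Gamma(f)$. Let $A$ be the union of the image of $\Gamma(f)\cap\{v\ge0\}$ under $(x,v,i)\mapsto(x,2i)$ and the image of $\Gamma(f)\cap\{v\le0\}$ under $(x,v,i)\mapsto(x,2i-1)$. To make every slice non-empty, add two more affine images of $\Gamma(f)$, which put the corner $(1,\dots,1)$ in every slice.

Then $\sz A=O(1)$. By continuity of the $f_i$, the slices meet $I^d$ in the sets $\{f_i\ge0\}$ and $\{f_i\le0\}$. Apply Theorem~\ref{the:general}.
\end{proof}

\subsection{Proof of Theorem~\ref{the:main}}\label{sub:final}

We work in the structure of Proposition~\ref{prop:known}(e). The relation $x=\varphi(u)$ is expressed, with one more unknown $w$, by the equations $x=uw^2$ and $w^4(1+u^2)=1$. Let $\ell_1,\dots,\ell_s$ be the Lagrange basis polynomials for the nodes $1,\dots,s$. Let $F$ be the sum of squares of the equations
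\begin{gather*}
x_b=\varphi(u_b)\quad(1\le b\le d),\qquad v=\varphi(v'),\qquad v'=\sum_{l=1}^s\ell_l(i)P_l(u,y),\\
\prod_{l=1}^s(i-l)=0,\qquad |u|^2+w'^2=R^2 .
\end{gather*}
This is a template with the $p=n+1$ parameters $(y,R)$, with $k=O(d)$ unknowns, and with coordinates $(x,v,i)$. It is Pfaffian of order $r$ and degree $(\alpha,O(s+\beta))$. As $R\to\infty$, the sets $F[y,R]$ converge to $\Gamma(P_1(\cdot,y),\dots,P_s(\cdot,y))$.

Apply Corollary~\ref{cor:functions} and \eqref{eq:kh}, with $L=2^{O(d)}$. Taking $\nu=(n+1)L$ gives (1). Taking $\nu=L$ and passing to the barycentric subdivision gives (2). \qed

\section{The conjecture of Benedetti and Risler}\label{sec:BR}

We say that two lists $(P_1,\dots,P_s)$ and $(P'_1,\dots,P'_s)$ in $\R[X_1,\dots,X_m]$ have the same \emph{homeomorphism type} if there is a homeomorphism $h$ of $\R^m$ with $\operatorname{sign}(P'_i\circ h)=\operatorname{sign}P_i$ for all $i$. The same $h$ then matches the sets defined by any Boolean formula. In particular, the lists have the same homotopy type in the sense of \cite{BV}.

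\subsection{Homeomorphism types of sets defined by fewnomials}

\begin{theorem}\label{the:few}
Lists of non-zero real polynomials in $m$ variables, with at most $r$ monomials in total, have at most
\[
2^{2^{O(m)}r^4}
\]
homeomorphism types. Every set defined by a Boolean combination of sign conditions on such a list has a triangulation with at most $2^{2^{O(m)}r^2}$ simplices.
\end{theorem}

\begin{proof}
Fix the length of the list and the number of monomials in each member. There are at most $2^r$ choices.

Write a non-zero number $\xi_b$ as $\sigma_b\mathrm e^{u_b}$, with $\sigma_b^2=1$. For an integer vector $\gamma$, let $\epsilon_b\in\{0,1\}$ be the parity of $\gamma_b$. Then
\begin{equation}\label{eq:monomial}
\xi^\gamma=\mathrm e^{\langle\gamma,u\rangle}\prod_b(1-\epsilon_b+\epsilon_b\sigma_b).
\end{equation}
Modify the template of Section~\ref{sub:final} as follows. Use the equations $x_b=\varphi(\xi_b)$, $\xi_b=\sigma_b\mathrm e^{u_b}$ and $\sigma_b^2=1$, and replace each monomial by the right-hand side of \eqref{eq:monomial}. Keep the equation $|u|^2+w'^2=R^2$. Regard $R$, the coefficients, and all the $\gamma_b,\epsilon_b$ as real parameters.

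The result is a template with $p=O(mr)$ and $k=O(m)$. It is Pfaffian of order at most $m+r$ and degree $(2,O(m+r))$. The complement of the coordinate hyperplanes is dense, and polynomials are continuous. So for each list $P$, the sets of this template converge to $\Gamma(P)$ as $R\to\infty$. Apply Corollary~\ref{cor:functions} with $d=m$, and then \eqref{eq:kh}.
\end{proof}

\begin{example}
Exponential growth in $r$ occurs already for $m=1$. A polynomial of degree less than $r$ can have $\lfloor(r-1)/2\rfloor$ real roots, each simple or double as we please. Its homeomorphism type determines this pattern up to reversal.
\end{example}

\subsection{Homeomorphism types for bounded additive complexity}

Say that a list of polynomials $(P_1,\dots,P_s)$ has \emph{additive complexity at most $a$} if $s\le a$ and there are non-zero rational functions $Q_1,\dots,Q_a$ such that:
\begin{itemize}
\item each $Q_j$ is a real linear combination of two Laurent monomials in $X_1,\dots,X_m$ and $Q_1,\dots,Q_{j-1}$;
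\item each $P_i$ is a real multiple of a Laurent monomial in $X_1,\dots,X_m$ and $Q_1,\dots,Q_a$.
\end{itemize}
Divisions are allowed, so this includes the rational additive complexity of \cite{BV,BB}.

\begin{theorem}\label{the:add}
Lists of polynomials in $m$ variables of additive complexity at most $a$ have at most $2^{2^{O(m)}a^6}$ homeomorphism types.
\end{theorem}

\begin{proof}
Fix $s$. Proceed as for Theorem~\ref{the:few}, with unknowns $\xi_b=\sigma_b\mathrm e^{u_b}$ for the values of all $m+a$ functions $X_1,\dots,X_m,Q_1,\dots,Q_a$. Add the $a$ equations defining the $Q_j$, written by means of \eqref{eq:monomial}.

All these functions are defined and non-zero on a dense open subset of $\R^m$. So the sets of the template again converge to $\Gamma(P)$. Now $p=O(a(m+a))$, while $k$, the order and the degree are $O(m+a)$. Apply Corollary~\ref{cor:functions} with $d=m$, and then \eqref{eq:kh}.
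\end{proof}

For fixed $m$, the bound of \cite{BV} for homotopy types without divisions is $2^{O(a^8)}$. Theorem~\ref{the:add} lowers that exponent as well.

\subsection{Arbitrary complexity measures}

Benedetti and Risler stated their conjecture for an axiomatic notion of complexity. Polynomials of bounded complexity are not then given as members of a definable family, so Theorem~\ref{the:hardt} does not apply directly. The axioms below are our own formulation, and we do not claim that they agree literally with those of \cite{BR}.

\begin{definition}
A function $c:\R[X_1,X_2,\dots]\to\mathbb N$ is a \emph{complexity} if for all $n,N$ there is $N'$ with the following properties.
\begin{enumerate}
\item All constants, and the variables $X_1,\dots,X_n$, have complexity at most $N'$.
\item Let $P,Q\in\R[X_1,\dots,X_n]$ have complexity at most $N$. Then $P+Q$, $PQ$ and $\partial P/\partial X_i$ have complexity at most $N'$. So does any polynomial obtained from $P$ by replacing variables with constants or with variables among $X_1,\dots,X_n$.
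\item Any $n$ polynomials in $\R[X_1,\dots,X_n]$ of complexity at most $N$ have at most $N'$ non-degenerate common real zeros.
\end{enumerate}
\end{definition}

\begin{theorem}
For any complexity and any $m,s,N$, the lists of $s$ polynomials in $m$ variables, each of complexity at most $N$, have finitely many homeomorphism types.
\end{theorem}

\begin{proof}
Work in the semi-algebraic structure. For a single list, form the polynomial $F$ of Section~\ref{sub:final}, with $d=m$ and with $R$ as the only parameter. Let $L=2^{O(m)}$ be as in Corollary~\ref{cor:functions}.

By axioms (1) and (2), the partial derivatives of all $(L,L)$-functions of at most $Lk$ variables have complexity bounded in terms of $m,s,N$. By axiom (3), the number $\Bez(L,L)$ is bounded in the same terms. So every list has a regular CW decomposition as in Theorem~\ref{the:general}(1), with a bounded number of cells.

Label each cell in $I^m$ by the signs of the polynomials on it, and give the other cells a separate label. There are only finitely many labelled incidence posets of bounded cardinality, and each determines the homeomorphism type.
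\end{proof}

\section{Fibres of small dimension}\label{sec:small}

In Theorem~\ref{the:general}, the double exponent involves $d$ but not the number $k$ of unknowns. This yields the bound conjectured in \cite{BV} for compact algebraic fibres of bounded real dimension, in an ambient space of any dimension.

\begin{theorem}
Let $S\subset\R^{m+n}$ be the zero set of polynomials of degree at most $D$, and let $1\le e\le m$. The fibres of $S\to\R^n$ that are compact and of dimension at most $e$ have at most
\[
(2D)^{2^{O(e)}mn}
\]
homeomorphism types as topological spaces. Each of them has a triangulation with at most $(2D)^{2^{O(e)}m}$ simplices.
\end{theorem}

\begin{proof}
Take finitely many such fibres $S_t$, all non-empty. Their secant directions form a set of dimension at most $2e$. By successive projections, or by an inclusion if $m\le2e+1$, we find a linear map $\rho:\R^m\to\R^{2e+1}$ that is injective on each $S_t$. After scaling, $\rho(S_t)\subset I^{2e+1}$.

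Let $P(z,y)$ be the sum of squares of the equations of $S$, and put
\[
F=P(z,y)+|x-\rho(z)|^2+(i-1)^2+(|z|^2+w^2-R^2)^2 .
\]
This is a polynomial template of degree $O(D)$, with parameters $(y,R)$, coordinates $(x,i)$, and $k=O(m)$. The family $A_t=\rho(S_t)\times\{1\}$ has size $1$. Apply Theorem~\ref{the:general} in $\R^{2e+1}$ without quantifiers, and use \eqref{eq:kh} with $r=0$. The resulting bounds do not depend on the fibres chosen.
\end{proof}

\end{document}
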